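# A one-energy proof of Thompson's theorem on superconducting interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson (2016) studied equivariant solutions of a two-component wave system that carry a current on a moving interface. We give a short proof of his main theorem, in both its existence form and its stability form. We freeze the shift of the interface, bound two partial derivatives of one relative energy, and apply the linear Gronwall inequality. The proof improves the error by a factor $\epsilon^{1/2}$, to the optimal order. Each of the two printed statements contains a scaling error, which we correct. An appendix shows by counterexample that both corrections are necessary.

## 1. Setting and results

### 1.1 Setting

Following [T], consider solutions $\Phi=(\phi,\sigma)(t,r)\in\mathbb R^2$ of

$$\Phi_{tt}-\Phi_{rr}-\frac1r\Phi_r+\frac1{\epsilon^2}\nabla W(\Phi,r)=0,\qquad W(\Phi,r)=V(\Phi)+\frac{d^2}{2r^2}\sigma^2, \tag{1}$$

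where $\nabla$ acts on $\Phi$. The potential $V\ge0$ is $C^4$, is even in each variable, and has nondegenerate zeros at $e_\pm=(\pm1,0)$. Thompson writes $V\in C^2$, but his proof differentiates the corrector $F_1$ twice in time, which takes four derivatives of $V$. We do not need his growth and monotonicity conditions.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R,dx)$. Put $S(\phi,\sigma)(x)=(-\phi(-x),\sigma(-x))$. Call $F$ *symmetric* if $SF=F$ and *antisymmetric* if $SF=-F$. These two classes are orthogonal in $L^2$.

**The profile.** For $R$ near $R_0>0$, let $F_0(x;R)=(\phi_0,\sigma_0)$ be a symmetric solution of

$$F_0''=\nabla W(F_0,R),\qquad F_0(\pm\infty)=e_\pm,$$

continuous in $R$ in the uniform norm. As in [T], assume

$$L:=-\partial_x^2+\nabla^2W(F_0,R)\ge0,\qquad \ker L=\mathbb RF_0'. \tag{H}$$

Thompson takes an energy minimizer with $\phi_0(0)=0$. Then $L\ge0$ is automatic. So is symmetry: reflecting the cheaper half gives another minimizer, which equals $F_0$ by ODE uniqueness.

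**The curve and the corrector.** Put $m=(1-R'^2)^{-1/2}$ and $h=m^3R''+m/R$. Define $R(s)$ by

$$h\,\|F_0'\|^2=m\,d^2R^{-3}\|\sigma_0\|^2,\qquad R(0)=R_0,\quad R'(0)=0, \tag{2}$$

and $F_1(x;R,R')$ by

$$LF_1=hF_0'-mx\,\partial_r\nabla W(F_0,R),\qquad F_1\perp F_0'. \tag{3}$$

**Coordinates.** Minkowski normal coordinates $(s,y)$ are given by $(t,r)=(s,R(s))+ym\,(R'(s),1)$. The slice $s=0$ is the slice $t=0$. Fix $c>0$ small and then $s_1>0$ small, so that these are coordinates on the tube $\mathcal T=\{0\le s\le s_1,\ |y|\le2c\}$ and

$$r>0,\qquad s/2\le t\le c/4,\qquad |r-R_0-y|\le c/4\qquad\text{on }\mathcal T. \tag{4}$$

As in [T], we consider *confined solutions*: solutions in $C_sH^1_y\cap C^1_sL^2_y$ on $\mathcal T$ that equal $e_\pm$ for $\pm y\ge c$. Put $x=y/\epsilon$ and $u(s,x)=\Phi$, extended by $e_\pm$ to all $x\in\mathbb R$.

**The error.** For a shift $a(s)=\epsilon\alpha(s)$, Thompson's error is

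$$\xi=u-F_0(x-\alpha;R)-\epsilon F_1(x-\alpha;R,R'),$$

and his shift is determined by

$$\langle\xi,F_0'(\cdot-\alpha;R)\rangle=0. \tag{5}$$

The shifted interface lies at radius $R+ma$. We therefore also use

$$Z(s,\alpha)=F_0(x-\alpha;R+\epsilon m\alpha)+\epsilon F_1(x-\alpha;R,R'),\qquad \eta=u-Z(s,\alpha(s)).$$

Errors are measured at each time $s$ by

$$\|w\|_\epsilon=\|w\|_{H^1(dx)}+\epsilon\|w_s\|,\qquad D=\|\xi\|_\epsilon+|a|+|a'|.$$

### 1.2 Results

**Theorem 1 (stability).** For every $K$ there are $s_*,C>0$ such that the following holds for small $\epsilon$. Suppose that $u$ is a confined solution, that (5) holds near $s=0$, and that $D(0)\le K\epsilon$. Then $a$ extends to a $C^1$ solution of (5) on $[0,s_*]$, and on that interval

$$D(s)\le C\big(D(0)+\epsilon^2\big),\qquad \|\eta(s)\|_\epsilon\le C\big(\|\eta(0)\|_\epsilon+\epsilon^2\big). \tag{6}$$

**Theorem 2 (existence).** There are $\bar T,C>0$ such that, for small $\epsilon$, equation (1) has a solution on $[0,\bar T]\times\mathbb R_+$ with the following properties. It equals $e_\pm$ for $\pm(r-R_0)\ge c/2$. The remaining region lies in $\Sigma=\mathcal T\cap\{t\le\bar T,\ |y|\le c\}$. There is a shift for which $D(s)\le C\epsilon^2$ for all $s$ occurring in $\Sigma$, and

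$$\|\xi\|_{L^2(\Sigma)}+\epsilon\|\partial_{t,r}\xi\|_{L^2(\Sigma)}\le C\epsilon^{5/2}. \tag{7}$$

By Cauchy–Schwarz, (7) also holds in $L^1_tL^2_r(\Sigma)$.

### 1.3 Comparison with the printed statements

**The existence form** [T, Theorem 1.2.2] states that

$$\|\xi\|_{L^1_tH^1_r(\Sigma)}+\|\xi_t\|_{L^1_tL^2_r(\Sigma)}=O(\epsilon^2).$$

Thompson's deduction gives this when each derivative carries the weight $\epsilon$, as in (7). Theorem 2 proves that statement with $\epsilon^{5/2}$ in place of $\epsilon^2$. Without the weight the statement is false, whatever the solution and the shift. The exponent $5/2$ cannot be improved. Proposition B proves both facts.

**The stability form** [T, Theorem 4.2.1] states that the bounds $|a|+|a'|=O(\epsilon)$ and $E=O(\epsilon^2)$ persist for a time independent of $\epsilon$. Here $E$ is the linearized energy of $\xi$. By Lemma 3(a), it is comparable to $\epsilon^{-1}\|\xi\|_\epsilon^2$ up to exponentially small terms, so the second bound means $\|\xi\|_\epsilon=O(\epsilon^{3/2})$.

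Theorem 1 covers all these data and always gives the bound on the shift. It gives the printed bound on $E$ if there is no current ($d\sigma_0\equiv0$, so that $\eta=\xi$), or if $|a(0)|+|a'(0)|=O(\epsilon^{3/2})$. In every case it gives the statement with $\eta$ in place of $\xi$.

With a current and a shift of order $\epsilon$, the statement for $\xi$ is false (Proposition A). The slip is in the proof of [T, Lemma 4.3.4], where a coefficient $a/\epsilon^2$ is written as $a/\epsilon$.

### 1.4 Earlier proofs and what is new

For the scalar equation without symmetry, Jerrard [J] and Galvão-Sousa and Jerrard [GJ] constructed interfaces by weighted energy estimates. El Smaily and Jerrard [EJ] obtained the rate $\epsilon^{3/2}$ in the norm of (7). Del Pino, Jerrard and Musso [DJM] obtained expansions to every order. For the system, Salgado [Sa] studies approximate solutions. The only proof of the present theorem that I know is Thompson's.

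Thompson substitutes the moving shift into the equation, which introduces $a''$. He proves an energy inequality through five separate estimates, proves a second theorem to bound $a''$, and closes a coupled nonlinear bootstrap.

We compute the energy with the shift frozen, and observe that it barely depends on the frozen value. The chain rule then requires only $a'$. The proof has no estimate of $a''$, no term-by-term estimate of the nonlinearity, no boundary terms, and no higher-order correctors.

The general tools are classical: relative energy [D], and coercivity under an orthogonality condition [W, St, GS]. We fix a reference position by a solvability condition, as in [DJM]. The linear term in our energy plays the role of Thompson's integration by parts in time.

## 2. The profiles

Let $X^j=\{w:\cosh(\mu x)\,w\in H^j\}$, with $\mu>0$ small.

**Lemma 3.** The following hold for $R$ near $R_0$.

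(a) There is $\gamma>0$ such that $\langle Lw,w\rangle\ge\gamma\|w\|_{H^1}^2$ for all $w\perp F_0'$.

(b) $F_0-e_\pm$ and $F_0'$ decay exponentially as $x\to\pm\infty$. The map $R\mapsto F_0(\cdot;R)-F_0(\cdot;R_0)$ is $C^3$ into $X^2$ and $C^2$ into $X^3$.

(c) $F_1$ exists and is antisymmetric. As a function of $(R,R')$ it is $C^2$ into $X^2$ and $C^1$ into $X^3$.

*Proof.* (a) The matrices $\nabla^2W(e_\pm,R)$ are positive definite, so the essential spectrum of $L$ is positive by Weyl's theorem. Thus (H) gives a spectral gap. Combine the gap with $\langle Lw,w\rangle\ge\|w'\|^2-C\|w\|^2$. The constant is locally uniform by continuity.

(b) The decay follows from the stable manifold theorem. The operator $\tilde L=L+\langle\cdot,F_0'\rangle F_0'$ is invertible from $H^2$ to $L^2$. Conjugation by $\cosh\mu x$ changes it by $O(\mu)$, so it is also invertible from $X^2$ to $X^0$. It commutes with $S$ and equals $L$ on symmetric functions. The implicit function theorem therefore gives a $C^3$ branch of symmetric profiles.

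This is the given branch. Indeed, their difference $w$ is symmetric and satisfies $\|Lw\|\le o(1)\|w\|$ as $R\to R_0$, so $w=0$.

(c) We have $\partial_r\nabla W(F_0,R)=(0,-2d^2R^{-3}\sigma_0)$. An integration by parts shows that, by (2), the right side of (3) is orthogonal to $F_0'$. It is also antisymmetric. Apply $\tilde L^{-1}$, which is $C^2$ in $R$, decreasing $\mu$ to absorb the factor $x$.

The statements in $X^3$ follow by differentiating the equations for $F_0$ and $F_1$ in $x$. ∎

In particular $R\in C^5$, and

$$L\,\partial_RF_0=-\partial_r\nabla W(F_0,R). \tag{8}$$

The difference $\xi-\eta=F_0(x-\alpha;R+ma)-F_0(x-\alpha;R)$ is symmetric about $x=\alpha$. Hence **(5) is equivalent to the same condition on $\eta$**. When $|a|+|a'|=O(\epsilon)$, we also have

$$\|\xi-\eta\|_\epsilon\le C(|a|+\epsilon|a'|). \tag{9}$$

## 3. A family of approximate solutions

In normal coordinates, $-dt^2+dr^2=-\ell^2ds^2+dy^2$ with $\ell=1/m+ym^2R''$. Put $p=r/\ell$ and $q=r\ell$, so that $q_y/q=h$ at $y=0$. Equation (1) becomes

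$$\epsilon^2(pu_s)_s+A(u)=0,\qquad A(u)=-(qu_x)_x+q\nabla W(u,r). \tag{10}$$

In $p,q,r$, replace $y$ by $\chi(\epsilon x)$. Here $\chi$ is smooth, $\chi(y)=y$ near $[-c,c]$, $|\chi|\le2c$, and $\chi'$ has compact support. The constants $e_\pm$ solve (10) for any coefficients, so a confined solution solves (10) on the whole line.

From now on, constants $C$ may depend on $K$ but not on $\epsilon$.

**Lemma 4.** Let $|\alpha_0|+|\alpha_1|\le K$. On an interval independent of $\epsilon$ there is a function $\beta(s)$ with

$$\beta(0)=\alpha_0,\quad\beta'(0)=\alpha_1,\quad\|\beta\|_{C^2}\le C(|\alpha_0|+|\alpha_1|+\epsilon), \tag{11}$$

such that the family $U(s,b)=Z(s,\beta(s)+b)$, $|b|\le1$, satisfies

$$\epsilon^2(pU_s)_s+A(U)=\rho+O_{L^2}(\epsilon^3), \tag{12}$$

$$\|\rho\|+\|\rho_s\|+\|\rho_b\|+\|\partial_bA(U)\|\le C\epsilon^2,\qquad|\langle\rho,U_b\rangle|\le C\epsilon^2|b|. \tag{13}$$

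*Proof.* Regard $A(Z)$ as an $L^2$-valued function of $(\epsilon,s,\alpha)$, allowing $\epsilon\le0$. It vanishes at $\epsilon=0$. Its $\epsilon$-derivative there is $q|_{y=0}$ times

$$\big[LF_1-hF_0'+m(x-\alpha)\,\partial_r\nabla W\big]+m\alpha\big[L\,\partial_RF_0+\partial_r\nabla W\big],$$

with the profiles evaluated at $x-\alpha$. This is zero by (3) and (8). By Lemma 3, $\partial_\epsilon^2A(Z)$ is $C^1$, since exponential decay absorbs the powers of $x$ that come from differentiating the coefficients. Taylor's formula gives

$$A(Z)=\epsilon^2B(\epsilon,s,\alpha),\qquad B\in C^1.$$

For any $\beta$, the chain rule gives

$$I:=\partial_s\Big(p\,\partial_s\big[F_0(x-\beta-b;R)\big]\Big)=-\beta''pF_0'+I_1(\epsilon,s,\beta+b,\beta'),$$

where $I_1$ is also $C^1$ into $L^2$. Set $\rho=\epsilon^2\big(I+B(\epsilon,s,\beta+b)\big)$, and define $\beta$ by requiring

$$\langle\rho,U_b\rangle=0\quad\text{at }b=0. \tag{14}$$

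Since $Z_\alpha=-F_0'+O(\epsilon)$, this is an ODE $\beta''=G(\epsilon,s,\beta,\beta')$, with $G$ of class $C^1$ up to $\epsilon=0$. Its solution exists and is bounded in $C^3$ on a fixed interval.

The first bound in (13) follows. The second follows from (14) by integrating in $b$. Also, $U-F_0(x-\beta-b;R)$ and its first two $s$-derivatives are $O(\epsilon)$ in $L^2$, which gives (12).

Finally, at $\alpha=0$, changing the sign of $\epsilon$ replaces $Z$ by $SZ$ and $B$ by $SB$. So $B(0,s,0)$ is symmetric. So is $I_1(0,s,0,0)$, which is a combination of $\partial_RF_0$ and $\partial_R^2F_0$. Both are therefore orthogonal to $F_0'$, and $G(0,s,0,0)=0$. Thus $|\beta''|\le C(\epsilon+|\beta|+|\beta'|)$, which gives (11). ∎

## 4. Proof of Theorem 1

Apply Lemma 4 with $\alpha_0=\alpha(0)$ and $\alpha_1=\alpha'(0)$. **Treat $s$ and $b$ as independent variables.** Put $w=u-U(s,b)$ and

$$\mathcal E(s,b)=\int\Big(\frac{\epsilon^2}2p|w_s|^2+\frac q2|w_x|^2+P+\rho\cdot w\Big)dx,$$

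where

$$\begin{aligned}P&=q\big[W(U+w,r)-W(U,r)-\nabla W(U,r)\cdot w\big]\\&=q\int_0^1(1-\tau)\,\nabla^2W(U+\tau w,r)[w,w]\,d\tau.\end{aligned}$$

Let $N=\|w\|_\epsilon+\epsilon|b|+\epsilon^2$. We work in the region where $|b|<1$ and $\|w\|_{H^1}<\delta$, for a small fixed $\delta$. In particular $|w|\le\delta$ pointwise.

**Step 1: the $s$-derivative.** By (10) and (12),

$$\epsilon^2(pw_s)_s-(qw_x)_x+\nabla_wP+\rho=O_{L^2}(\epsilon^3).$$

Multiplying by $w_s$ gives the usual energy identity, which holds for finite-energy solutions by mollification:

$$\partial_s\mathcal E=\int\Big(-\frac{\epsilon^2}2p_s|w_s|^2+\frac{q_s}2|w_x|^2+P_s+\rho_s\cdot w\Big)dx+O(\epsilon^3\|w_s\|).$$

Here $P_s$ is taken at fixed $w$. Since $q_s$, $r_s$ and $U_s$ are bounded, the integral formula for $P$ gives $|P_s|\le C|w|^2$. With (13) we obtain

$$|\partial_s\mathcal E|\le CN^2. \tag{15}$$

**Step 2: the $b$-derivative.** The sum $U+w=u$ does not depend on $b$. Hence $w_b=-U_b$ and $\partial_bP=-q\nabla^2W(U,r)[U_b,w]$. This gives the exact identity

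$$\partial_b\mathcal E=-\epsilon^2\langle pU_{sb},w_s\rangle+\langle\rho_b-\partial_bA(U),w\rangle-\langle\rho,U_b\rangle.$$

By (13),

$$|\partial_b\mathcal E|\le C\epsilon^2\big(\|w_s\|+\|w\|+|b|\big)\le C\epsilon N. \tag{16}$$

**Step 3: the choice of $b$.** Let $k=F_0'(x-\beta-b;R)$. For $\alpha=\beta+b$, condition (5) reads $\langle w,k\rangle=0$. We have

$$\partial_b\langle w,k\rangle=\|F_0'\|^2+O(\epsilon+\delta),\qquad|\partial_s\langle w,k\rangle|\le C(\|w_s\|+\|w\|).$$

The implicit function theorem continues $b(s)=\alpha(s)-\beta(s)$ for as long as we stay in the region, and

$$\epsilon|b'|\le CN. \tag{17}$$

For this choice of $b$ the energy is coercive. To see this, freeze $q$ and $r$ at $y=0$, and replace $U+\tau w$ by $F_0(x-\beta-b;R)$. Then $\int(\frac q2|w_x|^2+P)$ becomes $\frac12q|_{y=0}\langle Lw,w\rangle$, with $L$ translated by $\beta+b$. The error made is at most

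$$(C_0c+C\epsilon+C\delta)\|w\|_{H^1}^2,$$

with $C_0$ independent of $K$. Since $c$, $\epsilon$ and $\delta$ are small, Lemma 3(a) absorbs it. Moreover $|\langle\rho,w\rangle|\le C\epsilon^2\|w\|$. So, for a large constant $C_1$, the function

$$\mathcal L(s)=\mathcal E(s,b(s))+\epsilon^2b(s)^2+C_1\epsilon^4$$

satisfies $C^{-1}N^2\le\mathcal L\le CN^2$.

**Step 4: Gronwall's inequality.** By (15), (16) and (17),

$$\mathcal L'=\partial_s\mathcal E+b'\big(\partial_b\mathcal E+2\epsilon^2b\big)\le CN^2\le C\mathcal L.$$

Since $b(0)=b'(0)=0$, it follows that

$$N(s)\le CN(0)=C\big(\|\eta(0)\|_\epsilon+\epsilon^2\big). \tag{18}$$

By (9), the right side is at most $C(D(0)+\epsilon^2)\le C\epsilon$. Thus $\|w\|_{H^1}\le C\epsilon$, and $|b(s)|\le Cs$ by (17). So we stay strictly inside the region up to a time $s_*$ independent of $\epsilon$.

Finally, $\eta=w$ and $\eta_s=w_s-b'U_b$, so $\|\eta\|_\epsilon\le CN$. By (11) and (17),

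$$|a|+|a'|\le C\big(|a(0)|+|a'(0)|+N\big).$$

Together with (9) and (18), these two bounds give (6). ∎

## 5. Proof of Theorem 2

Let $u(0)$ be $F_0+\epsilon F_1$, cut off smoothly in $c/8\le|y|\le c/4$ so that it equals $e_\pm$ beyond. Let $u_s(0)=0$.

Away from $r=0$, (1) is a one-dimensional semilinear wave equation. Energy conservation and $W\ge0$ bound $\Phi_r$ in $L^2$, and hence $\Phi$ in $L^\infty$. So a classical solution exists for $t\le c/4$. By finite propagation speed it equals $e_\pm$ for $\pm(r-R_0)\ge c/2$. By (4) it is confined.

The cutoff changes the data by an exponentially small amount. The left side of (5) has $\alpha$-derivative close to $\|F_0'\|^2$, so (5) has a local $C^1$ solution with $\alpha(0)$ exponentially small. Differentiating (5) at $s=0$, and using $R'(0)=0$ and $F_1\perp F_0'$, gives

$$\langle u_s+\alpha'u_x,\,F_0'(\cdot-\alpha;R_0)\rangle=0. \tag{19}$$

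Thus $\alpha'(0)=0$ and $D(0)\le C\epsilon^2$. Theorem 1 gives $D\le C\epsilon^2$ on $[0,s_*]$.

Put $\bar T=s_*/2$. By (4), $\Sigma$ lies in $\{s\le s_*\}$ and contains $[0,\bar T]\times[R_0-c/2,R_0+c/2]$. The change of variables $(s,y)\mapsto(t,r)$ is independent of $\epsilon$, and $dy=\epsilon\,dx$. So the left side of (7) is at most $C\epsilon^{1/2}\sup_s\|\xi\|_\epsilon\le C\epsilon^{5/2}$. ∎

## Appendix. The two corrections are necessary

Nothing above depends on this appendix. Both examples use Thompson's model potential

$$V=\tfrac{\lambda_1}4(\phi^2-1)^2+\tfrac{\lambda_2}2\phi^2\sigma^2+\tfrac{\lambda_3}4(\sigma^2-2)\sigma^2,\qquad\lambda_1>\lambda_2>\lambda_3>0.$$

**Proposition A.** Suppose $d\sigma_0(\cdot;R_0)\not\equiv0$. There are confined solutions with $|a(0)|+|a'(0)|=O(\epsilon)$ and $\|\xi(0)\|_\epsilon=O(\epsilon^2)$ such that $\liminf_{\epsilon\to0}\epsilon^{-1}\|\xi(s)\|>0$ for every small $s>0$.

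*Proof.* Take $u(0)$ as in Section 5, but with $u_s(0)=-u_x(0)$. Then (19) gives $\alpha'(0)=1$, and $\xi_s(0)=-\xi_x(0)+O_{L^2}(\epsilon)$. So $\|\xi(0)\|_\epsilon=O(\epsilon^2)$, and the same holds for $\eta$ by (9).

By (18), $\|\eta\|=O(\epsilon^2)$ and $\alpha=\beta+O(\epsilon)=s+O(s^2+\epsilon)$. Therefore

$$\|\xi\|=\epsilon m|\alpha|\,\|\partial_RF_0\|+O(\epsilon^2),$$

and $\partial_RF_0\ne0$ by (8). ∎

*This case occurs.* Take $(\lambda_1,\lambda_2,\lambda_3)=(\frac{15}4,\frac72,3)$ and $d^2/R_0^2=\frac12$. We use Bogomolny's device, with a superpotential of the type in [BSR]:

$$W(\cdot,R_0)=\tfrac12|\nabla Y|^2+\tfrac5{32}\Psi^2,\qquad Y=\tfrac54\big(\phi-\tfrac13\phi^3\big)-\tfrac12\phi\sigma^2,\qquad\Psi=\phi^2+2\sigma^2-1.$$

Up to a constant, the energy of a profile $F$ is $\int\frac12|F'-\nabla Y(F)|^2+\frac5{32}\Psi(F)^2$. This vanishes at $F_0=(\tanh x,\,2^{-1/2}\operatorname{sech}x)$, which is therefore a minimizer.

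Any $w\in\ker L$ satisfies $\nabla\Psi(F_0)\cdot w=0$ and $w'=\nabla^2Y(F_0)w$. The first equation gives $w=g(x)F_0'$, and the second gives $g'=0$. The implicit function argument of Lemma 3 continues $F_0$ to nearby $R$. Condition (H) persists, because $LF_0'=0$ and the lowest eigenvalue stays simple and isolated. These profiles are local minimizers, which [T, §3.3] allows.

**Proposition B.** Take $(\lambda_1,\lambda_2,\lambda_3)=(2,\frac32,1)$ and $d>R_0$. Fix any $c,\bar T$ for which normal coordinates are valid on $\Sigma$. There is no family of solutions, equal to $e_\pm$ on $y=\pm c$, and of shifts $a$, not necessarily satisfying (5), such that

$$\|\xi\|_{L^1_tL^\infty_r(\Sigma)}=O(\epsilon^2),\qquad\|\partial_{t,r}\xi\|_{L^1_tL^2_r(\Sigma)}=o(\epsilon^{3/2}). \tag{20}$$

By the one-dimensional Sobolev inequality, (20) would follow from the printed unweighted estimate. It would also follow from (7) with $o(\epsilon^{5/2})$ on the right.

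*Proof.* Here $W(\phi,\sigma,R)\ge\frac12(1-\phi^2)^2$, with equality only at $\sigma=0$. So $F_0=(\tanh x,0)$, condition (H) holds, $h=0$ and $F_1=0$. Also $q=R/m-y^2m/R$.

Suppose (20) holds. Put $\theta=\tanh(x-\alpha(s))$, $\zeta=\phi-\theta$ and $\kappa=2m/R>0$. The first component of (10) is

$$(p\phi_s)_s+\kappa x\theta_x=\epsilon^{-2}\big[(q\zeta_x)_x-q(6\theta^2-2)\zeta+O(|\xi|^2+|\xi|^3)\big]. \tag{21}$$

Since $\theta=\phi-\zeta\in W^{1,1}$, we may take $\alpha$ continuous with values in $[-\infty,\infty]$, and locally absolutely continuous where it is finite.

*Local bounds.* In the coordinates $(t,y)$, the region $\Sigma$ is a rectangle. So (20) gives $\|\xi\|_{L^\infty_tL^2_r}=o(\epsilon^{3/2})$. Fix an interval $J$ with $\{s\in J,\ |y|\le c\}\subset\Sigma$. On any substrip of fixed $x$-width, Hölder's inequality gives, in $L^1(ds\,dx)$,

$$\xi=O(\epsilon^2),\qquad|\xi_x|+|\xi|^2+|\xi|^3=o(\epsilon^2),\qquad\xi_s=o(1). \tag{22}$$

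*Compactness of $\alpha$.* By (20), $\zeta\to0$ in $L^1(J)$ on the sides $y=\pm c$. So there is $s_\epsilon$ in the middle third of $J$ such that $x_\epsilon=\alpha(s_\epsilon)$ satisfies $c/\epsilon-|x_\epsilon|\to\infty$. Let $\psi\ge0$ be a fixed bump function translated to $x_\epsilon$, and put $M(s)=\int p\phi_s\psi\,dx$. By (21) and (22), in $L^1(J)$,

$$M'+\kappa x_\epsilon\int\theta_x\psi\,dx=O(1),\qquad M=\int p\theta_s\psi\,dx+o(1). \tag{23}$$

Since $\theta_x\ge0$, the first relation makes $M$ the sum of a monotone function and a bounded one. Since $|\theta|\le1$, the second bounds the integral of $M$ over every subinterval, after an integration by parts. Hence $M$ is uniformly bounded on the middle half of $J$.

Now $\theta_s=-\alpha'\theta_x$. So, while $|\alpha-x_\epsilon|\le1$, the second relation gives $|\alpha(s)-\alpha(s')|\le C|s-s'|+o(1)$. This therefore holds on an interval of fixed length around $s_\epsilon$. Integrating the first relation over that interval shows that $x_\epsilon$ is bounded. Along a subsequence, $\alpha$ thus converges uniformly on a fixed interval to a Lipschitz function $\bar\alpha$.

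*The limit equation.* By (22), along a further subsequence $\epsilon^{-2}\zeta$ converges weakly to a measure of the form $\nu(ds)\,dx$. With $\bar\theta=\tanh(x-\bar\alpha)$, and with $p,q$ now evaluated at $y=0$, equation (21) becomes

$$(p\bar\theta_s)_s+\kappa x\bar\theta_x=-q(6\bar\theta^2-2)\,\nu.$$

Translating a test function to $x=+\infty$ gives $\nu=0$. Thus $(p\bar\alpha'\bar\theta_x)_s=\kappa x\bar\theta_x$. It follows that $p\bar\alpha'$ is Lipschitz and that, for almost every $s$,

$$(p\bar\alpha')'+2p\bar\alpha'^2\tanh(x-\bar\alpha)=\kappa x\qquad\text{for all }x.$$

The left side is bounded in $x$ and the right side is not, a contradiction. ∎
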